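# Double centralizing theorems for the alternating and the symmetric groups in odd characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be a superspace of dimension $(k|l)$, and let $S_n$ act on $V^{\otimes n}$ by signed permutations. For $k=l$, over $\mathbb C$, Regev proved that the centralizer of the alternating group $A_n$ is a crossed product of the Schur superalgebra with $\mathbb Z_2$. This gives a double centralizing theorem for $A_n$. We prove that in characteristic $p>2$ that theorem holds exactly when $p>2k$ or $n\le (k+1)p-(p^2+3)/4$. We also find the exact range of the double centralizing theorem for $S_n$, for all $k$ and $l$. The main step shows that for $p>k+l$ the permutations span $\operatorname{End}_{GL(k|l)}(V^{\otimes n})$ in every degree. This answers a question of Coulembier, Etingof, Kleshchev and Ostrik.

## §0. Introduction.

Let $F$ be a field of characteristic $p\ne2$, and let $V=V_0\oplus V_1$ with $\dim V_0=k$ and $\dim V_1=l$. Denote by $\varphi:FS_n\to\operatorname{End}_F(V^{\otimes n})$ the sign permutation action of [BR], [Se]. The two Schur algebras are
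$$\mathcal B_n=\operatorname{End}_{FS_n}(V^{\otimes n})\subseteq\mathcal A_n=\operatorname{End}_{FA_n}(V^{\otimes n}).$$
Let $\mathcal D_n$ be the centralizer of $\mathcal B_n$ in $\operatorname{End}_F(V^{\otimes n})$, and let $\mathcal D_n^+$ be that of $\mathcal A_n$. Then
$$\varphi(FS_n)\subseteq\mathcal D_n,\qquad \varphi(FA_n)\subseteq\mathcal D_n^+. \tag{0.1}$$
A double centralizing theorem asserts equality in one of these inclusions. Since $\mathcal B_n$ is the Schur superalgebra [D, 2.3], [BK, Theorem 5.2], we have $\mathcal D_n=\operatorname{End}_{GL(V)}(V^{\otimes n})$, where $GL(V)$ is the general linear supergroup.

The main theorem of Regev [R] states that, for $F=\mathbb C$ and $k=l$, the algebra $\mathcal A_n$ is a crossed product of $\mathcal B_n$ with $\mathbb Z_2$, and $\dim\varphi(FS_n)=2\dim\varphi(FA_n)$. Mitsuhashi [M] proved the analogue for generic $q$. In both settings, equality in (0.1) follows from semisimplicity. In odd characteristic, the algebra $\mathcal A_n$ for $l=0$ was studied in [GPS].

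When $p>0$, equality in (0.1) can fail. Coulembier, Etingof, Kleshchev and Ostrik [CEKO] showed that if $kl\neq0$ and $p\le k+l$, then $\varphi(FS_n)\ne\mathcal D_n$ for some $n$. They proved equality in all degrees for $k=l=1$, and left open whether it holds in all degrees whenever $p>k+l$.

Our first result is the full form of Regev's theorem over any field of characteristic different from 2. Here $H(k,l;n)$ is the set of partitions $\lambda\vdash n$ with $\lambda_{k+1}\le l$, and $f^\lambda$ is the number of standard tableaux of shape $\lambda$.

**Theorem 1 (see 1.6).** *Let $k=l\ge1$ and $n\ge2$.*

*(a) $\mathcal A_n$ is a crossed product of $\mathcal B_n$ with $\mathbb Z_2$. Also $\dim\mathcal A_n=2\dim\mathcal B_n$ and $\dim\varphi(FS_n)=2\dim\varphi(FA_n)$.*

*(b) The algebras $\varphi(FA_n)$ and $\mathcal A_n$ are the centralizers of each other if and only if*
$$p=0,\qquad\text{or}\qquad p>2k,\qquad\text{or}\qquad n\le(k+1)p-\frac{p^2+3}{4}. \tag{0.2}$$
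*In that case $\dim\varphi(FA_n)=\frac12\sum_{\lambda\in H(k,k;n)}(f^\lambda)^2$.*

Part (a) needs only the operator constructed in [R], and the hypothesis $k=l$ is necessary for it (Remark 1.7). The new content is part (b), which we deduce from a theorem for arbitrary $k$ and $l$. For $p>2$ and $k\ge l\ge1$ put
$$r_p(k,l)=r_p(l,k)=\min_{1\le s\le l+1}\big[s(k+1)+(p-s)(l+1-s)\big]-1. \tag{0.3}$$

**Theorem 2 (see 1.4).** *We have $\varphi(FS_n)=\mathcal D_n$ if and only if*
$$p=0,\quad\text{or}\quad kl=0,\quad\text{or}\quad p>k+l,\quad\text{or}\quad n\le r_p(k,l). \tag{0.4}$$
*In that case $\dim\mathcal D_n=\sum_{\lambda\in H(k,l;n)}(f^\lambda)^2$.*

The case $p>k+l$ answers the question of [CEKO] affirmatively.

Section 1 reduces both theorems to this case. Section 2 collects the representation theory that is needed. In Section 3 we prove a vanishing theorem for the cohomology of $GL(V)$, and in Section 4 we apply it. The idea is that, modulo invariants coming from lower degrees, the remaining invariants have bounded weights in both the even and the odd directions. When $p>k+l$, these two bounds confine them to simple blocks of $FS_n$.

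**Remark.** Several ingredients come from earlier work.

- Regev's operator was used in characteristic $p$ in [BK].
- Lemma 2.2 uses Serganova's odd reflections, as in [BK] and [CEKO].
- The complex $\mathcal C(Y)$ of 2.4 and the invariants $t_i$ are familiar in characteristic zero [BKN].
- Proposition 3.4 is modelled on Castelnuovo–Mumford regularity. A related use of super geometry, in characteristic zero, appears in [SS].
- The restriction from $(k|l)$ to $(k-1|l-1)$ in Section 4 is an instance of the Duflo–Serganova functor [DS].

## §1. The case $\dim V_0=\dim V_1$, and the reduction to $p>k+l$.

Both theorems rest on the following statement, which is proved in Sections 2–4.

**Proposition 1.1.** *If $p>k+l$, then $\varphi(FS_n)=\mathcal D_n$ for every $n$.*

**1.2. Known results.** The equality $\varphi(FS_n)=\mathcal D_n$ holds if $p=0$ [BR], [Se], and if $kl=0$ [DP]. For $p>2$ and $kl\ne0$, Theorems A and B(i) of [CEKO] state the following.

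(a) $\varphi$ is injective if and only if $n\le r_p(k,l)$.

(b) If $r_p(k,l)<n\le k+l+kl$, then $\varphi(FS_n)\ne\mathcal D_n$.

The form (0.3) of $r_p$ is given in Section 2 of that paper.

**Lemma 1.3.** *Let $n\ge1$. If $\varphi(FS_{n+1})=\mathcal D_{n+1}$, then $\varphi(FS_n)=\mathcal D_n$.*

**Proof.** Let $\operatorname{tr}$ be the supertrace on the last tensor factor. It sends each permutation to a scalar multiple of a permutation. If $f\in\mathcal D_n$, then $f\otimes1\in\mathcal D_{n+1}$, and
$$f=\operatorname{tr}\big((f\otimes1)\,\varphi((n,n+1))\big).$$
Hence $f\in\varphi(FS_n)$. ∎

**1.4. The proof of Theorem 2.** Changing the parity of $V$ twists $\varphi$ by the sign character, so we may assume $k\ge l$. By 1.1 and 1.2, only the case $l\ge1$, $2<p\le k+l$ remains.

If $n\le r_p(k,l)$, then $V^{\otimes n}$ is a faithful module over the self-injective algebra $FS_n$. It is therefore a generator, and generators have the double centralizer property.

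Taking $s=l$ in (0.3) gives $r_p(k,l)\le kl+p-1<k+l+kl$. So equality fails for $n=r_p(k,l)+1$ by 1.2(b). It then fails for all larger $n$ by Lemma 1.3.

Finally we compare dimensions. The space $\varphi(FS_n)$ is spanned by the reductions of fixed integer matrices, so its dimension is at most its value in characteristic zero. The algebra $\mathcal B_n$ is spanned by signed orbit sums of matrix units, the same ones in every characteristic $\neq2$. Hence $\mathcal D_n$ is the solution space of a fixed integral linear system, and its dimension is at least its value in characteristic zero. Both values equal $\sum_{\lambda\in H(k,l;n)}(f^\lambda)^2$ by [BR, 3.20]. ∎

**1.5. Regev's operator.** Let $k=l$. Let $\vartheta$ be the odd involution of $V$ exchanging a basis of $V_0$ with a basis of $V_1$, and form $T=\vartheta^{\otimes n}$ using the sign rule. By [R, Lemma 1.8],
$$T\varphi(\sigma)=\operatorname{sgn}(\sigma)\varphi(\sigma)T,\qquad T^2=\varepsilon=(-1)^{\binom n2}. \tag{1.5.1}$$
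These are identities between integer matrices, so they hold over $F$.

**1.6. The proof of Theorem 1.** Put $\pi=\varphi((1,2))$. Conjugation by $\pi$ is an involution of $\mathcal A_n$ whose fixed algebra is $\mathcal B_n$. By (1.5.1), its $(-1)$-eigenspace is $\mathcal B_nT$. Thus
$$\mathcal A_n=\mathcal B_n\oplus\mathcal B_nT. \tag{1.6.1}$$
This is the crossed product for the automorphism $b\mapsto TbT^{-1}$ and the scalar factor $\varepsilon$. If $\varepsilon$ is a square in $F$, rescaling $T$ removes that factor.

Since $T$ normalizes $\mathcal B_n$, conjugation by $T$ is an involution of $\mathcal D_n$. Its fixed algebra is $\mathcal D_n^+$ by (1.6.1), and it sends $\pi$ to $-\pi$. Therefore
$$\mathcal D_n=\mathcal D_n^+\oplus\mathcal D_n^+\pi,\qquad \varphi(FS_n)=\varphi(FA_n)\oplus\varphi(FA_n)\pi. \tag{1.6.2}$$
This proves (a). It also shows that $\varphi(FA_n)=\mathcal D_n^+$ if and only if $\varphi(FS_n)=\mathcal D_n$.

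For $k=l$ the bracket in (0.3) equals $(k+1)p-s(p-s)$. If $2<p\le2k$, its minimum is attained at $s=(p-1)/2$, so $r_p(k,k)=(k+1)p-(p^2+3)/4$. Part (b) now follows from Theorem 2. ∎

**Remark 1.7.** For $n\geq2$, the dimensions of the two eigenspaces of $\pi$ on $V^{\otimes n}$ differ by $(k-l)(k+l)^{n-2}$. So if $k\ne l$, no invertible operator anticommutes with $\pi$. The $\mathbb Z_2$-graded algebra $\mathcal A_n$ is then not a crossed product over $\mathcal B_n$.

## §2. Some $S_n$ and $GL(V)$ representations.

From now on $p>k+l$. Images and centralizers commute with field extension, so we may assume that $F$ is algebraically closed.

Put $G=GL(V)$ and $G_0=GL(V_0)\times GL(V_1)$. Modules are rational supermodules, and we ignore parity shifts of modules. For a superspace $X$, let $\Pi X$ be $X$ with its parity reversed, and let $\operatorname{Sym}X=\operatorname{Sym}X_0\otimes\Lambda X_1$. The Berezinian $\operatorname{Ber}$ is the character of $G$ which restricts to $\det V_0\otimes(\det V_1)^{-1}$.

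We use induction, the tensor identity and Shapiro's lemma as in [J, Part I]; for supergroups see [B], [Z]. Derived induction is sheaf cohomology on the quotient superscheme [B], [MT].

**2.1. Small partitions.** Call $\mu\vdash r$ *small* if all its hook lengths are less than $p$. The Specht module $S^\mu$ is then simple and projective, and its block is a matrix algebra [JK]. Choose a primitive idempotent $e_\mu$ in this block, and put $S_\mu V=e_\mu V^{\otimes r}$.

By projectivity and Young's rule, $S^\mu$ has nonzero $S_a$-invariants exactly when $a\le\mu_1$. Since $\mu_1<p$, this has two consequences.

(a) $S_\mu V$ is a direct summand of $\operatorname{Sym}^{\mu_1}V\otimes V^{\otimes(r-\mu_1)}$.

(b) Every even coordinate of a weight of $S_\mu V$ is at most $\mu_1$.

Now let $U$ have dimension $(M|M)$, with $M>r$. For a polynomial $GL(U)$-module $Q$ of degree $r$, let $Q^{ml}$ be the weight space of weight $(1^r,0,\dots,0\,|\,0)$. It is an $S_r$-module. For example, $\operatorname{Sym}^r(U\otimes V)^{ml}=V^{\otimes r}$, with the action $\varphi$.

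**Lemma 2.2.** *Let $Q\ne0$ be finite dimensional. Suppose that in every weight of $Q$ the even coordinates are at most $\alpha$ and the odd coordinates are at most $\beta$, where $\alpha+\beta<p$. Then $Q^{ml}\ne0$, and $Q^{ml}$ is a direct sum of modules $S^\mu$ with $\mu$ small.*

**Proof.** The modules $S^\mu$ with $\mu$ small are projective, so we may assume that $Q$ is simple. Let $v$ be a highest weight vector for the Borel subgroup in which the even basis vectors come first, and let $(\mu|\kappa)$ be its weight.

Let $X_i$ be the matrix unit sending the first odd basis vector to the $i$-th even one, and let $Y_i$ be its transpose. On a vector of weight $(\lambda|\lambda')$, the element $X_iY_i+Y_iX_i$ acts as $\lambda_i+\lambda'_1$.

We have $\mu_M=0$, so $X_Mv=Y_Mv=0$, and hence $p$ divides $\kappa_1$. Since $\kappa_1\le\beta<p$, it follows that $\kappa=0$.

Let $\mu$ have $h$ rows, and put $v_j=Y_{h-j+1}\cdots Y_hv$. Let $j<h$ and $i=h-j$. For $i'>i$, the anticommutator of $X_i$ and $Y_{i'}$ is the matrix unit $E_{ii'}$. It kills $v$ and commutes with $Y_{i+1},\dots,Y_h$. Hence $X_iv_j=0$, and
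$$X_iv_{j+1}=(\mu_i+j)v_j .$$
For $j\le\beta$ we have $0<\mu_i+j<p$. So $v_j\ne0$ for all $j\le\min(h,\beta+1)$. The first odd coordinate of the weight of $v_j$ is $j$, which forces $h\le\beta$. Since also $\mu_1\le\alpha$, the partition $\mu$ is small.

The weight spaces of $Q$ with zero odd part form a $GL(U_0)$-module generated by $v$. It is therefore a nonzero quotient of the Weyl module of highest weight $\mu$. The multilinear weight space of that Weyl module is the simple module $S^\mu$. It survives in every nonzero quotient, because $\mu$ is $p$-restricted [G, Chapter 6]. Thus $Q^{ml}\cong S^\mu$. ∎

**2.3. Koszul complexes.** For a superspace $X$, let $D^i(X)\subseteq X^{\otimes i}$ be the space on which $S_i$ acts by the sign character. The Koszul complex $D^\bullet(X)\otimes\operatorname{Sym}X$ is a resolution of $F$ in every odd characteristic, being a tensor product of two classical Koszul complexes. Dualizing it for $X=V$ gives, for $q\geq1$, an exact sequence
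$$0\to(\operatorname{Sym}^qV)^*\to(\operatorname{Sym}^{q-1}V)^*\otimes\operatorname{Sym}^1(\Pi V^*)\to\cdots\to\operatorname{Sym}^q(\Pi V^*)\to0. \tag{2.3.1}$$

**2.4. The complex $Z$.** Let $\mathfrak g_1$ be the space of odd endomorphisms $\xi=(x,y)$ of $V$, where $x:V_0\to V_1$ and $y:V_1\to V_0$. For a $G$-module $Y$, let $\mathcal C^j(Y)$ be the space of $G_0$-equivariant polynomial maps $\psi:\mathfrak g_1\to Y$ that are homogeneous of degree $j$. This is the relative Chevalley–Eilenberg complex, with differential
$$(\partial\psi)(\xi)=\xi\cdot\psi(\xi).$$

Let $\Omega$ be the de Rham complex of $G/G_0$. This space is affine and purely odd, so $\Omega$ is a Koszul complex and resolves $F$. Moreover
$$\Omega^j=\operatorname{ind}_{G_0}^G\operatorname{Sym}^j(\mathfrak g_1^*),\qquad(\Omega\otimes Y)^G=\mathcal C(Y),$$
where $\mathfrak g_1^*$ is regarded here as an ordinary vector space.

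Call $Y$ *good* if it has a good filtration over $G_0$. Such modules have no higher $G_0$-cohomology, and they are closed under tensor products [J, II.4]. The modules $\operatorname{Sym}^j(\mathfrak g_1^*)$ have good filtrations, by the Cauchy filtration [ABW]. Hence, for good $Y$, the terms of $\Omega\otimes Y$ have no higher $G$-cohomology.

Let $t_i(\xi)=\operatorname{tr}\Lambda^i(xy)=\operatorname{tr}\Lambda^i(yx)$. This is a cocycle in $\mathcal C^{2i}(F)=(\Omega^{2i})^G$, and it is zero for $i>\min(k,l)$. Fix integers $m\ge\min(k,l)$ and $N\ge1$, and define
$$Z=\Omega\otimes\Lambda(\tau_1,\dots,\tau_m),\qquad\deg\tau_i=1-2iN, \tag{2.4.1}$$
with differential $\partial+\sum_it_i^N\tau_i$. The complex $Z$ has a finite filtration whose quotients are shifts of $\Omega\simeq F$.

For a bounded complex $Y$ of $G$-modules put
$$h^j(Y)=H^j(G,Z\otimes Y),\qquad\operatorname{amp}Y=\sup\{j\mid h^j(Y)\ne0\}.$$
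If $Y$ is a good module, then
$$h^*(Y)=H^*\big(\mathcal C(Y)\otimes\Lambda(\tau_1,\dots,\tau_m)\big), \tag{2.4.2}$$
and setting $\tau_i=0$ gives a natural map $h^0(Y)\to Y^G$.

**2.5. A parabolic subgroup.** Let $k\ge1$, and write $V=L\oplus V'$ with $L$ an even line. Let $P$ be the stabilizer of $V'$, and regard $L=V/V'$ as a $P$-module. The *$L$-weights* of a $P$-module are its weights under $GL(L)$. Put $G'=GL(V')$, and let $Z'$ be the complex (2.4.1) for $G'$, with the same $m$ and $N$.

**Lemma 2.6.** *Let $Y$ be a $P$-module whose $L$-weights are all nonnegative, and let $Y^0$ be its part of $L$-weight zero. Then*
$$H^*(P,Z\otimes Y)\cong H^*(G',Z'\otimes Y^0).$$

**Proof.** The unipotent radical of $P$ is $\operatorname{Hom}(L,V')$. Its coordinate ring has nonnegative $L$-weights, and only the constants have weight zero. By the Hochschild complex, the $L$-weight zero part of its cohomology with coefficients in $Y$ is $Y^0$, in degree zero.

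Hence restriction from $P$ to $GL(L)\times G'$ is an isomorphism on cohomology with coefficients in $Y$. By the filtration of $Z$, the same holds for $Z\otimes Y$. Finally, pulling forms back to $G'/G_0'$ gives a $GL(L)\times G'$-equivariant quasi-isomorphism $Z\to Z'$, and $GL(L)$ acts trivially on $Z'$. ∎

**2.7. Projective superspace.** We have $G/P=\operatorname{Proj}\operatorname{Sym}V$, and $L^j$ corresponds to $\mathcal O(j)$. The Čech complex gives, for every $j\in\mathbb Z$, a triangle
$$\operatorname{Sym}^jV\to R\operatorname{ind}_P^GL^j\to E_j[1-k]. \tag{2.7.1}$$
Here $\operatorname{Sym}^jV=0$ for $j<0$, and $\bigoplus_j E_j$ is the $k$-th local cohomology of $\operatorname{Sym}V$ at the origin.

Let $v_1,\dots,v_k$ and $\theta_1,\dots,\theta_l$ be bases of $V_0$ and $V_1$. Then
$$\bigoplus_jE_j=(v_1\cdots v_k)^{-1}F[v_1^{-1},\dots,v_k^{-1}]\otimes\Lambda(\theta_1,\dots,\theta_l).$$
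The top component is $E_{l-k}\cong\operatorname{Ber}^{-1}$, and multiplication into it is a perfect $G$-equivariant pairing. Thus
$$E_j=0\ \ (j>l-k),\qquad E_{l-k-q}\cong\operatorname{Ber}^{-1}\otimes(\operatorname{Sym}^qV)^*\ \ (q\ge0). \tag{2.7.2}$$

## §3. A vanishing theorem.

For finite dimensional superspaces $U$ and $W$ put
$$R^{r,s}=R^{r,s}(U,W)=\operatorname{Sym}^r(U\otimes V)\otimes\operatorname{Sym}^s(W\otimes V^*).$$
This is a good $G$-module, with a commuting polynomial action of $GL(U)\times GL(W)$. For $c\in\mathbb Z$ define
$$\rho(r,s,c)=\sup_{U,W}\ \operatorname{amp}\big(\operatorname{Ber}^c\otimes R^{r,s}(U,W)\big),\qquad b(c)=\tfrac12|c|\,(|c|-1).$$
We set $\rho(r,s,c)=-\infty$ if $r<0$ or $s<0$. The main result of this section is

**Theorem 3.1.** *Let $p>k+l$. For all $r,s,c$, and all choices of $m$ and $N$ in (2.4.1),*
$$\rho(r,s,c)\le b(c). \tag{3.1.1}$$

Only the cases $|c|\le1$, where $b(c)=0$, are used in Section 4. The other values of $c$ are needed for the induction.

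We shall use two symmetries of the situation.

- Replacing $V,U,W$ by $\Pi V,\Pi U,\Pi W$ exchanges $k$ with $l$, and $c$ with $-c$.
- Replacing $V$ by $V^*$ exchanges $(U,r)$ with $(W,s)$, and $c$ with $-c$.

**Lemma 3.2.** $\operatorname{amp}\big((\operatorname{Sym}^qV)^*\otimes\operatorname{Ber}^c\otimes R^{r,s}\big)\le q+\rho(r,s+q,c)$.

**Proof.** Use induction on $q$; the case $q=0$ is trivial. By (2.3.1), the module $(\operatorname{Sym}^qV)^*$ is quasi-isomorphic to a complex with $(\operatorname{Sym}^{q-j}V)^*\otimes\operatorname{Sym}^j(\Pi V^*)$ in degree $j-1$, for $1\le j\le q$. Also, $\operatorname{Sym}^j(\Pi V^*)\otimes R^{r,s}(U,W)$ is a summand of $R^{r,s+j}(U,W\oplus\Pi F)$. So the $j$-th term contributes at most $(j-1)+(q-j)+\rho(r,s+q,c)$. ∎

**Definition 3.3.** Write $U=Fu\oplus U'$ with $u$ homogeneous, and let $R^{r,s}_a$ be the part of $R^{r,s}$ of degree $a\geq0$ in $u$. For $w\in W$, let $\langle u,w\rangle\in R^{1,1}$ be the $G$-invariant given by the canonical element of $V\otimes V^*$. Let $\mathcal K$ be the Koszul complex of these invariants which ends in $R_a^{r,s}$. Its terms are
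$$\mathcal K^{-i}=D^i(W)\otimes R^{r-i,s-i}_{a-i}\qquad(i\ge0).$$

**Proposition 3.4.** *Let $k,l\ge1$.*

*(a) If $u$ is even and $a+c>0$, then*
$$\operatorname{amp}(\operatorname{Ber}^c\otimes\mathcal K)\le l-a+\rho(r-a,\ s-a+l-k,\ c-1).$$

*(b) If $u$ is odd and $a-c>0$, then*
$$\operatorname{amp}(\operatorname{Ber}^c\otimes\mathcal K)\le k-a+\rho(r-a,\ s-a+k-l,\ c+1).$$

**Proof.** By symmetry it suffices to prove (a). We have
$$\mathcal K^{-i}=D^i(W)\otimes\operatorname{Sym}^{a-i}V\otimes R^{r-a,s-i}(U',W).$$
Define a complex of $P$-modules by
$$\widetilde{\mathcal K}^{-i}=D^i(W)\otimes L^{a-i}\otimes R^{r-a,s-i}(U',W)\qquad(0\le i\le s).$$
Its differential is given by the images of the $\langle u,w\rangle$ under $V\to L$. Thus there is a map of complexes $\mathcal K\to\widetilde{\mathcal K}$.

These images span $L\otimes(W\otimes L^*)$, and $W\otimes L^*$ is a space of free generators of $\operatorname{Sym}(W\otimes V^*)$. So, by 2.3, $\widetilde{\mathcal K}$ is quasi-isomorphic to
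$$L^a\otimes\operatorname{Sym}^{r-a}(U'\otimes V)\otimes\operatorname{Sym}^s(W\otimes V'^*).$$
After tensoring with $\operatorname{Ber}^c$, every $L$-weight of this module is at least $a+c>0$. Shapiro's lemma and Lemma 2.6 therefore give
$$h^*\big(\operatorname{Ber}^c\otimes R\operatorname{ind}_P^G\widetilde{\mathcal K}\big)=0. \tag{3.4.1}$$

Consequently, we may replace $\mathcal K$ by the cone of $\mathcal K\to R\operatorname{ind}_P^G\widetilde{\mathcal K}$, shifted by $[-1]$. By (2.7.1) and the tensor identity, this shifted cone has a finite filtration with quotients
$$D^i(W)\otimes E_{a-i}\otimes R^{r-a,s-i}(U',W),\quad\text{placed in degree }k-i.$$
By (2.7.2), such a quotient is nonzero only if $a-i=l-k-q$ with $q\ge0$. Then $k-i=l-a-q$ and $s-i+q=s-a+l-k$. By Lemma 3.2, its contribution is at most
$$(l-a-q)+q+\rho(r-a,\ s-a+l-k,\ c-1).$$
This proves (a). ∎

**3.5. The proof of Theorem 3.1.** We use induction on $k+l$ and, for fixed $(k,l)$, on $r+s+2b(c)$.

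If $kl=0$, then $\mathfrak g_1=0$, and the complex in (2.4.2) lies in degrees $\le0$. So assume $k\ge l\ge1$. Enlarging $U$ and $W$, we may give both of them dimension $(M|M)$ with $M>r,s$. Suppose that
$$Q=h^j(\operatorname{Ber}^c\otimes R^{r,s})\ne0\qquad\text{for some }j>b(c).$$
By (2.4.2), $Q$ is a finite dimensional polynomial $GL(U)\times GL(W)$-module.

*Step 1. The weights of $Q$ are bounded.* Let $u$ be an even basis vector of $U$, and let $a\ge0$ satisfy
$$a\ge l+b(c-1)-b(c).$$
Then $a+c>0$. This is clear for $c>0$, while for $c\le0$ we have $a\ge l+|c|$. Moreover
$$(r-a)+(s-a+l-k)+2b(c-1)\le r+s+2b(c)-(k+l).$$
So the induction hypothesis and Proposition 3.4(a) give
$$\operatorname{amp}(\operatorname{Ber}^c\otimes\mathcal K)\le l-a+b(c-1)\le b(c).$$

Also by induction, $\operatorname{amp}(\operatorname{Ber}^c\otimes\mathcal K^{-i})\le b(c)$ for $i\ge1$. Hence $\operatorname{amp}(\operatorname{Ber}^c\otimes\mathcal K/\mathcal K^0)\le b(c)-1$. The long exact sequence of $\mathcal K^0\subseteq\mathcal K$ now shows that $h^j(\operatorname{Ber}^c\otimes R_a^{r,s})=0$.

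The odd basis vectors are treated symmetrically. Thus the even and the odd coordinates of the $GL(U)$-weights of $Q$ are at most, respectively,
$$\alpha=l-1+b(c-1)-b(c),\qquad\beta=k-1+b(c+1)-b(c).$$
Since $b(c-1)-2b(c)+b(c+1)\le1$, we have $\alpha+\beta<p$. The same bounds hold for $GL(W)$, with $-c$ in place of $c$.

Now apply Lemma 2.2 to $GL(U)$ and then to $GL(W)$. It shows that $h^j(\operatorname{Ber}^c\otimes V^{\otimes r}\otimes(V^*)^{\otimes s})$ is a nonzero sum of modules $S^\mu\otimes S^\nu$ with $\mu$ and $\nu$ small. For one such pair,
$$h^j(\operatorname{Ber}^c\otimes S_\mu V\otimes S_\nu V^*)\ne0. \tag{3.5.1}$$
The scalars in $G_0$ must act trivially on this coefficient module, so $r-s+c(k-l)=0$.

*Step 2. The case $k>l$, and the case $k=l$, $r=s>0$.* In these cases both $\mu_1$ and $\nu_1$ exceed $l-k$. Replacing $V$ by $V^*$ if necessary, we may assume that $\mu_1+c\ge\nu_1$. By 2.1(a), the coefficient module in (3.5.1) is a summand of $\operatorname{Sym}^{\mu_1}V\otimes Y$, where
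$$Y=\operatorname{Ber}^c\otimes V^{\otimes(r-\mu_1)}\otimes S_\nu V^*.$$

By 2.7, $\operatorname{Sym}^{\mu_1}V=R\operatorname{ind}_P^GL^{\mu_1}$. By 2.1(b), the $L$-weights of $L^{\mu_1}\otimes Y$ are at least $\mu_1+c-\nu_1\ge0$. Lemma 2.6 therefore gives
$$h^j(\operatorname{Sym}^{\mu_1}V\otimes Y)\cong H^j\big(G',\ Z'\otimes(L^{\mu_1}\otimes Y)^0\big).$$
The $G'$-module $(L^{\mu_1}\otimes Y)^0$ is a summand of a direct sum of modules of the form $\operatorname{Ber}_{V'}^c\otimes V'^{\otimes r'}\otimes(V'^*)^{\otimes s'}$. So the right side vanishes by induction on $k+l$. This contradicts (3.5.1).

*Step 3. The case $k=l$, $r=s=0$.* By symmetry we may assume $c\ge0$. Identify $V_0$ with $V_1$. If $\psi\in\mathcal C(\operatorname{Ber}^c)$ and $y$ is invertible, then equivariance gives $\psi(x,y)=(\det y)^c\,\psi(xy,1)$. The polynomial $\psi(\,\cdot\,,1)$ is invariant under conjugation. Hence
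$$\mathcal C(\operatorname{Ber}^c)=(\det y)^c\,F[t_1,\dots,t_l],\qquad\partial=0.$$

The sequence $t_1^N,\dots,t_l^N$ is regular, and $t_i=0$ for $i>l$. So the top degree of the cohomology in (2.4.2) is
$$cl+\sum_{i=1}^l\big(2i(N-1)+1-2iN\big)=cl-l^2.$$
This is at most $0$ if $c\le1$, and at most $c^2/4\le b(c)$ if $c\ge2$. Again (3.5.1) is contradicted. ∎

## §4. The case $p>k+l$.

We now prove Proposition 1.1. Assume $k\ge l\ge1$, and take $m=l$ in (2.4.1). Write $\mathcal E=\operatorname{End}_F(V^{\otimes n})$, so that $\mathcal E^G=\mathcal D_n$. Fix a subspace $V''\subset V$ of dimension $(k-1|l-1)$ spanned by basis vectors.

**Lemma 4.1.** *Let $n\geq1$, and suppose that $f\in\mathcal D_n$ vanishes on $V''^{\otimes n}$. Then, for a suitable $N$, $f$ lies in the image of $h^0(\mathcal E)\to\mathcal D_n$.*

**Proof.** The complex $\mathcal C(\mathcal E)$ is a differential graded algebra under pointwise composition, and $f$ is a cocycle of degree zero. Let $\xi_j\in\mathcal C^1(\mathcal E)$ be $\xi$ acting in the $j$-th tensor factor, with the sign rule, and put $\eta_j=\xi_j^2$. Distinct $\xi_j$ anticommute, and
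$$\partial\xi_j=2\eta_j.$$
The $t_i$ and the $\eta_j$ are cocycles. They commute with each other and with every $\xi_j$.

Let
$$\chi(z)=\det(z-xy)=z^l-t_1z^{l-1}+\cdots\pm t_l.$$
Divide $\prod_j(z-\eta_j)$ by $\chi(z)$, and write the remainder as $\sum_{i<l}\gamma_iz^i$. The $\gamma_i$ are homogeneous polynomials in the $t$'s and the $\eta$'s. We claim that
$$f\gamma_i=0\qquad(0\le i<l). \tag{4.1.1}$$

For generic $\xi$, the polynomial $\chi$ has $l$ distinct nonzero roots. Each root $z$ is an eigenvalue of both $xy$ and $yx$. So $z-\xi^2$ is singular on $V_0$ and on $V_1$, and its image lies in a $G_0$-translate of $V''$. Therefore
$$f\prod_j(z-\eta_j)=f\,(z-\xi^2)^{\otimes n}=0.$$
Thus $\sum_i f\gamma_i(\xi)z^i$ has degree less than $l$ and has $l$ roots. This proves (4.1.1) for generic $\xi$, hence for all $\xi$.

If all the $\eta_j$ are replaced by zero, the $\gamma_i$ become the coefficients of the remainder of $z^n$ modulo $\chi$. These vanish simultaneously only when $\chi=z^l$, that is, when $t_1=\dots=t_l=0$. By the Nullstellensatz there is an $N$ such that, for $1\le i\le l$,
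$$t_i^N=\gamma_i'+\sum_j\eta_jq_{ij}.$$
Here $\gamma'_i$ and $q_{ij}$ are homogeneous polynomials in the $t$'s and the $\eta$'s, and $\gamma_i'$ lies in the ideal generated by $\gamma_0,\dots,\gamma_{l-1}$.

Put $g_i=\frac12\sum_j\xi_jq_{ij}$, an element of degree $2iN-1$. Then $\partial g_i=t_i^N-\gamma_i'$. This element commutes with every $g_{i'}$, and $f\,\partial g_i=t_i^Nf$ by (4.1.1). Define
$$\tilde f=f\,(1-g_1\tau_1)\cdots(1-g_l\tau_l)\in\mathcal C(\mathcal E)\otimes\Lambda(\tau_1,\dots,\tau_l).$$
It has degree zero. Using $\tau_i^2=0$, we obtain
$$\partial\tilde f=-\sum_it_i^N\tau_i\,f\prod_{i'\ne i}(1-g_{i'}\tau_{i'})=-\sum_it_i^N\tau_i\,\tilde f.$$
So $\tilde f$ is a cocycle in (2.4.2), and it maps to $f$. ∎

**4.2. The proof of Proposition 1.1.** We use induction on $k+l$ and then on $n$. The case $kl=0$ is [DP], and the case $n=0$ is trivial. By symmetry assume $k\ge l\ge1$.

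Let $f\in\mathcal D_n$. It preserves $V''^{\otimes n}$, which is a sum of weight spaces, and its restriction commutes with $GL(V'')$. By induction, that restriction is induced by an element of $FS_n$. Subtracting this element, we may assume that $f$ vanishes on $V''^{\otimes n}$. Choose $N$ as in Lemma 4.1.

Let $U$ and $W$ have dimension $(n+1|n+1)$. Multiplication by the invariants $\langle u,w\rangle$ gives a map of $GL(U)\times GL(W)$-modules
$$U\otimes W\otimes h^0(R^{n-1,n-1})\longrightarrow h^0(R^{n,n}). \tag{4.2.1}$$
Let $Q$ be its cokernel.

Let $u$ be an even basis vector of $U$, let $a>l$, and form the complex $\mathcal K$ ending in $R_a^{n,n}$. By Proposition 3.4(a) and Theorem 3.1,
$$\operatorname{amp}\mathcal K\le l-a+b(-1)<0.$$
By Theorem 3.1 again, $\operatorname{amp}\mathcal K^{-i}\le0$ for every $i$. Hence the quotient of $\mathcal K$ by the subcomplex $[\mathcal K^{-1}\to\mathcal K^0]$ has $h^{-1}=0$, and so $h^0$ of that subcomplex is zero. It follows that $h^0(\mathcal K^{-1})\to h^0(\mathcal K^0)$ is onto.

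Thus the even coordinates of the $GL(U)$-weights of $Q$ are at most $l$. By Proposition 3.4(b), in the same way, the odd coordinates are at most $k$.

Let $e\in FS_n$ be the sum of the block idempotents of the small partitions of $n$. Since $k+l<p$, Lemma 2.2 shows that $1-e$ annihilates the part of $Q$ that is multilinear in $U$.

Now take the multilinear parts of (4.2.1) in both $U$ and $W$. The target becomes $h^0(\mathcal E)$, and the copy of $S_n$ in $GL(U)$ acts on it by left composition with $\varphi$. The map $h^0(\mathcal E)\to\mathcal D_n$ sends the image of (4.2.1) into the span of the operators
$$\varphi(\sigma)\,(g\otimes1)\,\varphi(\sigma'),\qquad g\in\mathcal D_{n-1},\quad\sigma,\sigma'\in S_n.$$
By induction on $n$, these lie in $\varphi(FS_n)$. Since $f$ lifts to $h^0(\mathcal E)$ by Lemma 4.1, we conclude that
$$\varphi(1-e)f\in\varphi(FS_n). \tag{4.2.2}$$

Finally, $\varphi(e)\in\mathcal B_n$, so $f$ preserves $\varphi(e)V^{\otimes n}$ and commutes with all $S_n$-endomorphisms of this summand. The algebra $eFS_n$ is semisimple. By the classical double centralizer theorem, $\varphi(e)f\in\varphi(eFS_n)$. Together with (4.2.2), this gives $f\in\varphi(FS_n)$. ∎

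This completes the proofs of Theorems 1 and 2.

**Remark 4.3.** Theorem 2 settles the first inclusion in (0.1) for all $k,l,n$ and all $p\neq2$. Theorem 1 settles the second when $k=l$, which is the setting of Regev's crossed product theorem. For $k\ne l$ the operator $T$ does not exist, and we have not determined the exact range in which $\varphi(FA_n)=\mathcal D_n^+$.
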